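# One regressor buys almost one degree of freedom: J-tests, heteroskedasticity, and weak instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** With $k$ instruments and $p$ estimated coefficients, the continuously updated J-statistic, which is also the subvector Anderson–Rubin statistic, is usually compared to a $\chi^2_{k-p}$ distribution. Under homoskedasticity this is valid however weak the instruments are. Under general heteroskedasticity, the available guarantee has been the projection bound $\chi^2_k$. We show that for $p=1$ projection can be replaced by a bound very close to the textbook one. With two instruments, the $\chi^2_1$ critical value is exactly valid. With more, the statistic is dominated by the squared distance from a normal vector to two perpendicular rays, and the textbook 5% test has size below 6%. This bound is asymptotically sharp: as $k$ grows, the smallest valid critical value exceeds the textbook one by $\frac14-\frac1{2\pi}\approx0.09$. For larger $p$ we give partial results. With grouped instruments, the fraction of the $p$ degrees of freedom that can be recovered in the worst case is asymptotically between one third and one half.

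## 1. Introduction

Applied researchers who use instrumental variables (IV) routinely allow for heteroskedasticity, and often worry that their instruments are weak. Two common tasks are awkward when both concerns apply: testing over-identifying restrictions, and testing one coefficient when another regressor is also endogenous. Both lead to the same statistic, the minimum of the continuously updated GMM objective (Hansen, 1982; Hansen, Heaton and Yaron, 1996). Both raise the question of whether one may subtract a degree of freedom for each coefficient estimated.

Under homoskedasticity, Guggenberger, Kleibergen, Mavroeidis and Chen (2012) prove that one may. Their argument needs a covariance matrix with Kronecker structure, and Lee (2015) shows by example that the conclusion can fail without it. For general heteroskedasticity, the constant critical value known to be safe is the one from projection, which subtracts nothing (Stock and Wright, 2000; Dufour and Taamouti, 2005). Moreira, Newey and Sharifvaghefi (2026), for instance, turn to $\chi^2_k$ for a robust J-test with one endogenous regressor. Caution of this kind is expensive. With two instruments and strong identification, the projection test at nominal level 5% rejects a true null 1.4% of the time.

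In related work, Andrews, Chen and Tecchio (2025) interpret the J-statistic by asking what a change of weighting matrix can accomplish. They split the limit problem into two independent blocks, fix a budget for the standard error, and find the two extreme estimates attainable within it. These are mirror images around the efficient estimate, at a distance proportional to $\sqrt J$. Their analysis assumes strong identification and does not concern the size of the J-test.

Our bound on $J$ itself has a similar geometry. We fix a budget $s$ and ask which perturbations of the moments, of length $s$, the continuously updated objective can absorb. With weak instruments the two extreme perturbations are no longer mirror images. Heteroskedasticity, however, leaves a certain cross-covariance matrix symmetric, and this keeps them at least a right angle apart. Our upper bounds all build on this observation.

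The results support three recommendations.

1. With two instruments and one estimated coefficient, researchers should use the $\chi^2_1$ critical value. It is valid under arbitrary heteroskedasticity and any strength of identification.
2. With more instruments and one estimated coefficient, they can use the critical values in Table 1, which are close to the textbook ones and well below those from projection.
3. With several estimated coefficients, they should not expect a similar guarantee. Some degrees of freedom can be recovered, but in the worst case only about half.

We determine the worst case exactly for $(k,p)=(2,1)$, and up to a vanishing error for $p=1$ and large $k$. We do not determine it for $p\ge2$, where our upper and lower bounds differ.

Section 2 describes the setting. Section 3 treats one estimated coefficient and Section 4 treats several. Appendix A proves exact results in a normal limit problem, and Appendix B derives the results of the main text from them.

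## 2. What Do We Ask of a Critical Value?

Fix $k>p\ge1$. We observe a $k\times(p+1)$ matrix $\xi_n$ and an estimator $\hat\Sigma_n$ of the variance of $\operatorname{vec}\xi_n$. For $b,\tilde b\in\mathbb R^{p+1}$, write $\Sigma(b,\tilde b)=(b\otimes I_k)'\Sigma(\tilde b\otimes I_k)$ for the covariance of $\xi b$ with $\xi\tilde b$. The statistic is

$$J_n=\min_{b\ne0}\;(\xi_nb)'\,\hat\Sigma_n(b,b)^{-1}(\xi_nb).$$

We consider arbitrary sequences of data distributions that satisfy the null hypothesis.

**Assumption 2.1.** *There are matrices $\mu_n$, positive definite matrices $\Sigma_n$, and vectors $b_n\neq0$ such that:*

1. *$\mu_nb_n=0$;*
2. *$\Sigma_n(b,b_n)$ is symmetric for every $b$;*
3. *$\Sigma_n^{-1/2}\operatorname{vec}(\xi_n-\mu_n)\to_d N(0,I)$ and $\Sigma_n^{-1/2}\hat\Sigma_n\Sigma_n^{-1/2}\to_p I$.*

Nothing is assumed about the strength of identification. We call the sequence *grouped* if the matrices in part 2 are diagonal.

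**Example (Linear IV).** Let $(Z_i,W_i)$ be iid, with instruments $Z_i\in\mathbb R^k$ and $W_i=(y_i,x_i')'$. Let $\xi_n=n^{-1/2}\sum_iZ_iW_i'$, and let $\hat\Sigma_n$ be the sample variance of $\operatorname{vec}(Z_iW_i')$. Then $J_n$ is the continuously updated J-statistic. The null says that $E[Z_iW_i'b_n]=0$ for $b_n=(1,-\theta')'$, so

$$\Sigma_n(b,b_n)=E\big[Z_iZ_i'\,(W_i'b)(W_i'b_n)\big].$$

This matrix is symmetric whatever the form of the heteroskedasticity. It is diagonal when the instruments are mutually exclusive dummies. Part 3 holds if the standardized vector $\operatorname{vec}(Z_iW_i')$ has a uniformly bounded moment of order greater than two.

**Example (Subvector inference).** To test $\beta=\beta_0$ in $y_i=x_{1i}'\beta+x_{2i}'\theta+\varepsilon_i$, take $W_i=(y_i-x_{1i}'\beta_0,\,x_{2i}')'$. Then $J_n$ is the robust subvector Anderson–Rubin statistic, with $p=\dim\theta$.

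**Example (Other sampling schemes).** Symmetry also holds under clustering if the instruments are constant within clusters, since we may sum $W_i$ by cluster. It holds as well when the reduced form and the first stage come from independent samples, as in two-sample Mendelian randomization. It can fail under general clustering or serial correlation, which we do not cover.

Let $\mathrm{Size}_{k,p}(c)$ be the supremum of $\limsup_nP(J_n>c)$ over all sequences satisfying Assumption 2.1. For a fixed level $\alpha\in(0,1)$, the smallest valid critical value is

$$c_{k,p}=\inf\{c>0:\mathrm{Size}_{k,p}(c)\le\alpha\}.$$

Write $f_m$, $\bar F_m$ and $q_m$ for the density, upper tail and $1-\alpha$ quantile of $\chi^2_m$. Strong identification and projection give $q_{k-p}\le c_{k,p}\le q_k$. We want to know where in this range $c_{k,p}$ lies.

## 3. One Estimated Coefficient

For $g\sim N(0,I_k)$, define

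$$G_k(c)=P\big(\|g\|^2-\max\{g_1,g_2,0\}^2>c\big).$$

This is the tail of the squared distance from $g$ to two perpendicular rays from the origin. Rays pointing in opposite directions would give $\chi^2_{k-1}$.

**Proposition 3.1.** *For all $k>p\ge1$ and $c>0$, $\mathrm{Size}_{k,p}(c)\le G_k(c)$.*

Bending a line through a right angle changes this distribution very little.

**Corollary 3.2.** *For $k\ge2$ and $c>0$,*

$$G_k(c)=\bar F_{k-1}(c)+\frac{cf_k(c)}{\pi}\int_0^{\pi/4}\!\!\int_0^1\tan^2\!\phi\;(1-w)^{k/2-1}e^{-cw\tan^2\phi/2}\,dw\,d\phi. \tag{1}$$

*Consequently, at every level $\alpha$, $\mathrm{Size}_{k,1}(q_{k-1})\le\alpha+0.039/\sqrt k$.*

With two instruments no correction is needed at all.

**Proposition 3.3.** *For all $c>0$, $\mathrm{Size}_{2,1}(c)=\bar F_1(c)$. Hence $c_{2,1}=q_1$.*

**Example (Subvector inference, continued).** Take a just-identified model with two endogenous regressors. A 95% confidence set for either coefficient, robust to heteroskedasticity and to weak identification of both, can use the critical value 3.84 in place of 5.99. Under strong identification the resulting interval is 20% shorter than the projection interval.

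Table 1 reports the implied critical values. Evaluating (1) numerically for $k\le15$, and using the inequality in Corollary 3.2 for larger $k$, puts the size of the textbook 5% test below 6% for every $k$.

**Table 1.** Critical values for $p=1$ and $\alpha=0.05$

| $k$ | Textbook, $q_{k-1}$ | Valid | Projection, $q_k$ | Bound on size of textbook test |
|---|---|---|---|---|
| 2 | 3.84 | 3.84 | 5.99 | 5.0% |
| 3 | 5.99 | 6.30 | 7.81 | 5.8% |
| 4 | 7.81 | 8.08 | 9.49 | 5.6% |
| 6 | 11.07 | 11.29 | 12.59 | 5.4% |
| 10 | 16.92 | 17.10 | 18.31 | 5.3% |

*Notes:* The first row uses Proposition 3.3. The other rows are rounded numerical evaluations of (1).

One might suspect that the remaining gap is an artifact of the proof. For large $k$ it is not.

**Proposition 3.4.** *There is a sequence $\epsilon_k\to0$ such that, for all large $k$ and all $c>0$,*

$$G_k(c+\epsilon_k)-k^{-2}\le\mathrm{Size}_{k,1}(c)\le G_k(c).$$

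*The lower bound already holds for iid data with dummy instruments. Moreover, for every $\alpha$,*

$$\lim_{k\to\infty}(c_{k,1}-q_{k-1})=\frac14-\frac1{2\pi}.$$

Since $q_k-q_{k-1}\to1$, estimating one coefficient buys $\frac34+\frac1{2\pi}\approx0.91$ degrees of freedom in the worst case.

**Remark (Further results on robust J-tests).** Guggenberger, Kleibergen and Mavroeidis (2019) and Hoekstra and Windmeijer (2026) develop conditional critical values under homoskedasticity. Guggenberger, Kleibergen and Mavroeidis (2024) allow approximate Kronecker structure, and otherwise switch to the two-step test of D. Andrews (2017). Those procedures use data-dependent critical values, and we make no power comparison with them. The curvature bounds of I. Andrews and Mikusheva (2016) reduce to projection in linear IV. Our results concern the global minimum of the continuously updated objective. They do not apply to the two-step J-test or the Kleibergen–Paap test, both of which can over-reject (Chen and Fang, 2019; Lane and Windmeijer, 2025).

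## 4. Several Estimated Coefficients

Proposition 3.1 holds for every $p$, but it makes no use of the additional coefficients. To measure what they contribute, suppose that $\xi$ is exactly normal, that $\Sigma$ is known, and that parts 1 and 2 of Assumption 2.1 hold. Let $\nu_{k,p}$ be the supremum of $E[J]$ over such models, and let $\nu^{\mathrm g}_{k,p}\le\nu_{k,p}$ be the supremum over grouped ones. Under homoskedasticity the corresponding number is $k-p$.

**Proposition 4.1.** *For all $k>p\ge2$,*

$$k-\nu_{k,p}\ge\tfrac14\sqrt{p-2}\qquad\text{and}\qquad k-\nu^{\mathrm g}_{k,p}\ge\tfrac13(p-2).$$

*In the other direction, for each fixed $p$,*

$$\limsup_{k\to\infty}\,(k-\nu^{\mathrm g}_{k,p})\le\frac{p+1}2\qquad\text{and}\qquad\limsup_{k\to\infty}\,(q_k-c_{k,p})\le\frac{p+1}2.$$

The number of degrees of freedom recovered, measured by the mean, thus grows without bound under any heteroskedasticity. With grouped instruments it is proportional to $p$, which yields an explicit critical value.

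**Corollary 4.2.** *For $p\ge2$ and any grouped sequence, the test that rejects when*

$$\sqrt{J_n}>\sqrt{k-(p-2)/3}+\sqrt{2\log(1/\alpha)}$$

*has asymptotic rejection probability at most $\alpha$.*

When $p^2/k$ is large, the implied critical value for $J_n$ is $k-(\frac13+o(1))p$, whereas projection uses $k+o(p)$. For small $p$, Proposition 3.1 is the better bound.

**Remark (Further results on worst-case distributions).** Nonstandard limits for J-statistics also arise in nonlinear models without first-order identification (Dovonon and Renault, 2013). Orthogonalizing the Jacobian against the moments, as we do below, follows Moreira (2003) and Kleibergen (2005). The description of extreme points in Lemma A.2 is standard in the trust-region literature (Moré and Sorensen, 1983), and bounding widths by the Borsuk–Ulam theorem is a classical technique. We conjecture that the correct fraction in Proposition 4.1 is one half, with or without grouping.

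## Appendix A. The Normal Limit Problem

Let $\operatorname{vec}\xi\sim N(\operatorname{vec}\mu,\Sigma)$ with $\Sigma$ positive definite. Suppose that $\mu b_0=0$ for some $b_0\ne0$, and that $\Sigma(b,b_0)$ is symmetric for all $b$. Put

$$S(b)=(\xi b)'\Sigma(b,b)^{-1}(\xi b),\qquad J=\min_{b\neq0}S(b).$$

Extend $b_0$ to a basis $b_0,\dots,b_p$ and let $R=\Sigma(b_0,b_0)^{-1/2}$. Define

$$Y=R\xi b_0,\qquad A_j=R\,\Sigma(b_j,b_0)R,\qquad D_j=R\xi b_j-A_jY.$$

Then $Y\sim N(0,I_k)$. The matrix $D=(D_1,\dots,D_p)$ is independent of $Y$ and has a nondegenerate normal law, so it has full column rank almost surely. The $A_j$ are symmetric, and they are diagonal in the grouped case. Write $A(\omega)=\sum_j\omega_jA_j$, abbreviate $tI-A$ to $t-A$, and let

$$\mathcal C=\{0\}\cup\{u\in\mathbb R^k:(t-A(\omega))u=D\omega\text{ for some }t\in\mathbb R,\ \|\omega\|=1\}.$$

This is the set of perturbations that the objective can absorb. It depends on the data only through $D$.

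**Lemma A.1.** *For every $u\in\mathcal C$, $J\le\|Y-u\|^2$.*

For the next lemma, fix $D$ of full column rank, a budget $s>0$ and a unit vector $\omega$. Write $A=A(\omega)$ and $d=D\omega\neq0$. Let $U^+(\omega)$ and $U^-(\omega)=U^+(-\omega)$ be the sets of maximizers and minimizers of $\varphi_\omega(u)=\frac12u'Au+d'u$ on the sphere $\|u\|=s$.

**Lemma A.2.** *There are $t^+\ge\lambda_{\max}(A)$ and $t^-\le\lambda_{\min}(A)$ such that*

$$U^\pm(\omega)=\{u:\|u\|=s,\ (t^\pm-A)u=d\}\subset\mathcal C.$$

*Let $\mathcal N^\pm=\ker(t^\pm-A)$ and $w^\pm=(t^\pm-A)^\dagger d$, where $\dagger$ is the pseudoinverse. The spaces $\mathcal N^+$, $\mathcal N^-$ and $\operatorname{span}(w^+,w^-)$ are mutually orthogonal, and $\langle w^+,w^-\rangle\le0$. In particular, $\langle u^+,u^-\rangle\le0$ for all $u^\pm\in U^\pm(\omega)$.*

These lemmas give exact versions of our upper bounds.

**Proposition A.3.** *For all $c>0$, $P(J>c)\le G_k(c)$. If $k=2$ and $p=1$, then $P(J>c)\le\bar F_1(c)$.*

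**Proposition A.4.** *For $p\ge2$, $E[J]\le k-\frac14\sqrt{p-2}$. In the grouped case, $E[J]\le k-\frac13(p-2)$.*

For the lower bounds, let $g\sim N(0,I_k)$ and

$$\Lambda=\sum_{j=1}^{p+1}(g_j)_+^2-\min_{j\le p+1}(g_j)_+^2.$$

**Proposition A.5.** *Fix $p$. There is $\epsilon_k\to0$ such that, for all large $k$ and all $c>0$,*

$$\sup P(J>c)\ge P(\|g\|^2-\Lambda>c+\epsilon_k)-k^{-2},\qquad\sup E[J]\ge k-E[\Lambda]-o(1),$$

*where the suprema are over models in which the rows of $\xi$ are independent.*

### A.1. Proofs for the limit problem

**Proof of Lemma A.1.** For $u=0$, use $S(b_0)=\|Y\|^2$. Otherwise let $b=tb_0-\sum_j\omega_jb_j$ and $B=t-A(\omega)$. Then $R\xi b=BY-D\omega=B(Y-u)$. The variance of $R\xi b$ is $B^2+\Delta$, where $\Delta=\operatorname{Var}(D\omega)$ is positive definite. Hence

$$S(b)=(Y-u)'B(B^2+\Delta)^{-1}B(Y-u)\le\|Y-u\|^2.\qquad\square$$

**Proof of Lemma A.2.** The norm of $(t-A)^{-1}d$ is continuous on $t>\lambda_{\max}(A)$ and tends to zero as $t\to\infty$. If it takes the value $s$, let $t^+$ be the corresponding point. Otherwise $d$ is orthogonal to the top eigenspace and $\|(\lambda_{\max}-A)^\dagger d\|\le s$. In that case let $t^+=\lambda_{\max}$, and add a top eigenvector to $(\lambda_{\max}-A)^\dagger d$ to reach norm $s$.

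Either way we obtain $u$ with $\|u\|=s$ and $(t^+-A)u=d$. For any $v$ on the same sphere,

$$\varphi_\omega(u)-\varphi_\omega(v)=\tfrac12(v-u)'(t^+-A)(v-u).$$

Since $t^+-A$ is positive semidefinite, this identifies $U^+$. The argument for $U^-$ is symmetric.

We have $t^-<t^+$, since otherwise $A=t^+I$ and $d=0$. So $\mathcal N^+\perp\mathcal N^-$. Both spaces are invariant under $A$ and orthogonal to $d$, and hence orthogonal to $w^\pm$. Finally, in an eigenbasis of $A$ with eigenvalues $a_i$,

$$\langle w^+,w^-\rangle=\sum_{i:\,d_i\neq0}\frac{d_i^2}{(t^+-a_i)(t^--a_i)}\le0.$$

Every $u^\pm\in U^\pm$ lies in $w^\pm+\mathcal N^\pm$, which gives the last claim. $\square$

**Proof of Proposition A.3.** If $\|Y\|^2\le c$, then $J\le c$. Otherwise condition on $D$ and on $\|Y\|^2=c+s^2$ with $s>0$, so that $Y$ is uniform on a sphere. For $\|u\|=s$,

$$\|Y-u\|^2\le c\iff\langle Y,u\rangle\ge s^2.$$

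By Lemmas A.1 and A.2, $J\le c$ on the union of two such caps, $K^+$ and $K^-$, whose centers are at an angle of at least $\pi/2$.

Condition further on the length of the projection of $Y$ on a plane containing the two centers. The caps become arcs of a common length at most $\pi$, and their overlap is nonincreasing in the angle. So $K^+\cup K^-$ has probability at least that of $\{\max(Y_1,Y_2)\ge s\}$. On our sphere, this last event is $\{\|Y\|^2-\max\{Y_1,Y_2,0\}^2\le c\}$. Integrating over $s$ and $D$ proves the first claim.

Now let $k=2$ and $p=1$, and rotate so that $A_1=\operatorname{diag}(a_1,a_2)$. If $a_1=a_2$, then $\mathcal C$ is a line through the origin and the claim follows from Lemma A.1. Otherwise, substituting $\tau=(t-a_2)/(t-a_1)$ shows that $\mathcal C$ is the hyperbola

$$h(\tau)=\big(\gamma_1(\tau-1),\ \gamma_2(1/\tau-1)\big),\qquad\tau\ne0,$$

where $\gamma_1,\gamma_2$ are almost surely nonzero. Note that $\|h(\tau)\|^2=(\tau-1)^2(\gamma_1^2+\gamma_2^2/\tau^2)$.

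Choose $x,z>1$ with $\|h(x)\|=\|h(1/z)\|=s$, and let $K^+$ and $K^-$ be the caps of these two points. Exchanging the coordinates if necessary, assume $x\ge z$. Checking each coordinate gives

$$-h(-x)=m_+h(x)+m_-h(1/z),$$

$$m_+=\frac{(x+1)(xz+1)}{(x-1)(xz-1)},\qquad m_-=\frac{2z(x+1)}{(z-1)(xz-1)}>0.$$

Since $z\le x$ and $\|h(-x)\|=s(x+1)/(x-1)$,

$$2m_+s^2\ge\frac{2(x^2+1)}{(x-1)^2}\,s^2=s^2+\|h(-x)\|^2.$$

If $y\in K^+\cap K^-$, then $\langle-y,h(-x)\rangle\ge m_+s^2$, and so

$$\|-y-h(-x)\|^2\le c+s^2-2m_+s^2+\|h(-x)\|^2\le c.$$

Moreover, $-y$ belongs to neither cap. The reflection of the overlap is therefore covered by the other branch of the hyperbola, and it makes up for the overlap exactly. The conditional probability of $\{J\le c\}$ is thus at least

$$P(K^+)+P(K^-)=P(|Y_1|\ge s)=P(Y_2^2\le c).$$

Integrating proves the second claim. $\square$

**Proof of Proposition A.4.** Condition on $D$. For a compact set $T$, let $\mathrm w(T)=E\max_{u\in T}\langle g,u\rangle$ be its Gaussian width. Let $\kappa$ be the mean norm of a standard normal vector in $\mathbb R^{p-1}$. That norm has variance at most one, so $\kappa^2\ge p-2$.

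We use two standard inequalities.

- *Sudakov–Fernique.* If $\Phi$ is 1-Lipschitz, then $\mathrm w(\Phi(T))\le\mathrm w(T)$.
- *Gordon (1988).* If $V$ is a compact set of unit vectors and $\Gamma$ has $p-1$ rows and iid standard normal entries, then $E\min_{v\in V}\|\Gamma v\|\ge\kappa-\mathrm w(V)$.

*Step 1: a reduction.* Let $T=\bigcup_\omega U^+(\omega)$, a compact subset of $\mathcal C$. Let $\Phi$ be 1-Lipschitz on the sphere of radius $s$, and let $K$ be the convex hull of $\Phi(T)$. Suppose that, for some $r>0$,

$$\text{every }\Gamma\text{ with }p-1\text{ rows admits }z^\pm\in K\text{ with }\Gamma z^+=\Gamma z^-\text{ and }\|z^+-z^-\|\ge r. \tag{2}$$

The set $K-K$ is convex and contains the origin. So the set $V$ of unit vectors in $(K-K)/r$ meets the kernel of every $\Gamma$. The two inequalities give $\kappa\le\mathrm w(V)\le2\,\mathrm w(T)/r$. By Lemma A.1,

$$k-E[J\mid D]\ge2\,\mathrm w(T)-s^2\ge r\kappa-s^2. \tag{3}$$

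*Step 2: the general case.* For $p\le5$ the claim follows from Proposition A.3, because $E\max\{g_1,g_2,0\}^2\ge3/4$. So let $p\ge6$, and set $s^2=\kappa/4$ and $m=2s^2\ge1$.

Suppose first that $\dim\mathcal N^+\ge m$ for some $\omega$. The whole affine space $w^++\mathcal N^+$ lies in $\mathcal C$. Applying Lemma A.1 at the projection of $Y$ on it gives

$$k-E[J\mid D]\ge\dim\mathcal N^+-\|w^+\|^2\ge\kappa/4.$$

Suppose instead that all the spaces $\mathcal N^\pm$ have dimension below $m$. Take

$$\Phi(u)=\big(u/\sqrt2,\ uu'/(2s)\big).$$

This map is 1-Lipschitz, since $\|uu'-vv'\|_F^2\le2s^2\|u-v\|^2$ on the sphere. For $\eta>0$, let $z_\eta(\omega)$ be the mean of $\Phi$ under the density on the sphere proportional to $\exp(\varphi_\omega/\eta)$. It is continuous in $\omega$. By the Borsuk–Ulam theorem, $\Gamma z_\eta(\omega_\eta)=\Gamma z_\eta(-\omega_\eta)$ for some unit vector $\omega_\eta$.

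Let $\eta\to0$ along a subsequence on which $\omega_\eta\to\omega$ and the two measures converge weakly. The limit measures are supported on $U^+(\omega)$ and $U^-(\omega)$. The corresponding means $z^\pm$ of $\Phi$ lie in $K$ and satisfy $\Gamma z^+=\Gamma z^-$.

Put $\rho_\pm=s^2-\|w^\pm\|^2$. By Lemma A.2, the vector part of $z^+-z^-$ has squared norm at least $\frac12(\|w^+\|^2+\|w^-\|^2)$. The matrix part, compressed to $\mathcal N^\pm$, has trace $\pm\rho_\pm/(2s)$ and rank at most $m$. Therefore

$$\|z^+-z^-\|^2\ge\sum_\pm\Big(\frac{s^2-\rho_\pm}2+\frac{\rho_\pm^2}{4s^2m}\Big)\ge\frac{s^2}{2m}=\frac14,$$

because each summand is nonincreasing in $\rho_\pm\in[0,s^2]$. So (2) holds with $r=1/2$, and (3) again gives $\kappa/4$.

*Step 3: the grouped case.* Now $A(\omega)=\operatorname{diag}(a_i(\omega))$. Let $e_+,e_-$ be unit vectors in $\mathbb R^2$ with inner product $1/3$. Define $\Phi:\mathbb R^k\to(\mathbb R^2)^k$ by $\Phi_i(u)=|u_i|\,e_{\operatorname{sign}u_i}$. This map is 1-Lipschitz.

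For $\eta>0$, let $t>\max_ia_i(\omega)$ be the unique number for which

$$r_i=\frac{|d_i|+\eta}{t-a_i(\omega)}\quad\text{satisfies}\quad\sum_ir_i^2=s^2.$$

Define

$$\lambda_i=\frac{(d_i)_++\eta/2}{|d_i|+\eta},\qquad z_{\eta,i}(\omega)=r_i\{\lambda_ie_++(1-\lambda_i)e_-\}.$$

The map $z_\eta$ is continuous in $\omega$. Apply the Borsuk–Ulam theorem as before, and pass to a subsequence on which $\omega_\eta$ converges, together with $t,r_i,\lambda_i$ at both $\omega_\eta$ and $-\omega_\eta$.

In the limit at $\omega$, we have $(t-a_i)r_i=|d_i|$ and $t\ge\max_ia_i$. Also $\lambda_i=1$ if $d_i>0$, and $\lambda_i=0$ if $d_i<0$. Let $u_i=r_i$ with probability $\lambda_i$, and $u_i=-r_i$ otherwise. Every realization of $u$ lies in $U^+(\omega)$, so the limit $z^+=E\Phi(u)$ lies in $K$. The same holds for the limit $z^-$ at $-\omega$. Write $r_i^\pm$ for the two sets of magnitudes, and consider each coordinate.

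- If $d_i\ne0$, the two signs are opposite. So $\|z_i^+-z_i^-\|^2=(r_i^+)^2+(r_i^-)^2-\frac23r_i^+r_i^-$.
- If $d_i=0$, then $r_i^+r_i^-=0$, since otherwise $A=tI$ and $d=0$. Every point on the segment from $e_+$ to $e_-$ has squared norm at least $2/3$.

In both cases $\|z_i^+-z_i^-\|^2\ge\frac23\{(r_i^+)^2+(r_i^-)^2\}$. So (2) holds with $r=2s/\sqrt3$. Taking $s=\kappa/\sqrt3$ in (3) gives $\kappa^2/3$. $\square$

**Proof of Proposition A.5.** *Step 1: the model.* Write $k=(p+1)(N+1)+k_0$ with $0\le k_0\le p$. For $i=0,\dots,N$, let $a_i=i/N$. Let $\pi_i=N^{-3/4}$ for $i<N$, and $\pi_N=N^{-1/8}$.

Identify $b\in\mathbb R^{p+1}$ with a pair $(t,\theta)$, where $\theta\in\mathbb R^{p+1}$ has coordinates summing to zero. For $j=1,\dots,p+1$, let row $(j,i)$ of $\xi b$ be

$$x_{ji}(t-a_i\theta_j)-\pi_i\theta_j+\sqrt\delta\,\langle\zeta_{ji},b\rangle.$$

Let each of the remaining $k_0$ rows be $x_lt+\sqrt\delta\langle\zeta_l,b\rangle$. All entries of $x$ and $\zeta$ are independent standard normals. For $\delta>0$ the rows are independent with nonsingular variances, and the null holds at $b_0=(1,0)$.

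The value $S(b)$ is the smallest squared change in $(x,\zeta)$ that makes $\xi b=0$. In particular, the change that attains $J$ has squared norm at most $\|x\|^2+\|\zeta\|^2$. Letting $\delta\to0$ and extracting convergent subsequences of this change and of the unit vector $b$, we obtain

$$\liminf_{\delta\to0}J\ge\|x\|^2-\sup_{u\in\mathcal C_0}\big(2\langle x,u\rangle-\|u\|^2\big). \tag{4}$$

Here $\mathcal C_0$ is the set of $u$ for which some $b\ne0$ satisfies $u_{ji}(t-a_i\theta_j)=\pi_i\theta_j$ and $u_lt=0$ in all rows.

The rows with $i=0$ rule out $t=0$, so we may take $t=1$. Then $u_l=0$ and

$$u_{ji}=\frac{\pi_i\theta_j}{1-a_i\theta_j}.$$

Write $u_j$ and $x_j$ for block $j$, and $H_j=2\langle x_j,u_j\rangle-\|u_j\|^2$ for its contribution to the supremum.

*Step 2: bounding the supremum.* Let $\ell=\log N$. Consider the event that every $|x_{ji}|\le\ell$ and that every partial sum $\sum_{i\le m}x_{ji}$ with $m<N$ is at most $\sqrt N\ell$ in absolute value. Its complement has probability at most $4ke^{-\ell^2/2}$, which is smaller than any power of $1/k$ for large $k$. We work on this event.

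For $\theta_j\neq0$ we have $u_{ji}=\pi_i/(1/\theta_j-a_i)$. Separating the index $N$ and the at most two indices within $1/N$ of $1/\theta_j$ gives

$$\|u_j\|_1\le3\|u_j\|+2N^{1/4}(1+\ell).$$

Hence

$$H_j\le6\ell\|u_j\|-\|u_j\|^2+4\ell(1+\ell)N^{1/4}.$$

So every $H_j$ is at most $O(N^{1/4}\ell^2)$. If some $\theta_j\ge1$, then $1/\theta_j$ is within $1/N$ of a grid point, and $\|u_j\|\ge N^{1/4}$. That block has $H_j\le-N^{1/2}+O(N^{1/4}\ell^2)$, which makes $\sum_jH_j$ negative for large $N$.

We may therefore assume that all $\theta_j<1$. Then all $\theta_j>-p$, and at least one $\theta_j\le0$. Within each block, the terms $u_{ji}$ with $i<N$ have one sign and are monotone in $i$. Summation by parts gives

$$\Big|\sum_{i<N}x_{ji}u_{ji}\Big|\le2\sqrt N\,\ell\,\max_{i<N}|u_{ji}|.$$

- If $\theta_j\le0$, then $|u_{jN}|\le N^{-1/8}$ and $\max_{i<N}|u_{ji}|\le pN^{-3/4}$. So $H_j\le O(\ell N^{-1/8})$.
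- If $\theta_j>0$, put $v=u_{jN}>0$. Then $\max_{i<N}|u_{ji}|\le N^{-5/8}v$, and so
$$H_j\le2v(x_{jN}+2\ell N^{-1/8})-v^2\le(x_{jN})_+^2+O(\ell^2N^{-1/8}).$$

The supremum in (4) is thus at most $\Lambda+\epsilon_k$, where $\Lambda$ is computed from $x_{1N},\dots,x_{p+1,N}$ and $\epsilon_k=O(\ell^2N^{-1/8})$. Fatou's lemma gives both claims. For the mean, the complement of our event contributes $o(1)$ by the Cauchy–Schwarz inequality. $\square$

## Appendix B. Proofs for the Main Text

**Proof of Proposition 3.1.** Let $J_n^\circ$ be $J_n$ with $\Sigma_n$ in place of $\hat\Sigma_n$. Part 3 of Assumption 2.1 implies that $J_n\le(1+\epsilon)J_n^\circ$ with probability tending to one, for every $\epsilon>0$.

Put $\zeta_n=\Sigma_n^{-1/2}\operatorname{vec}(\xi_n-\mu_n)$. For each $b$, the square root of the objective is the norm of an affine function of $\zeta_n$ whose linear part has orthonormal rows. So $\sqrt{J_n^\circ}=h_n(\zeta_n)$ for a 1-Lipschitz function $h_n$.

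By Skorokhod's representation we may take $\zeta_n\to\zeta\sim N(0,I)$ almost surely, and then $h_n(\zeta_n)-h_n(\zeta)\to0$. The variable $h_n(\zeta)^2$ is the statistic $J$ of Appendix A for $(\mu_n,\Sigma_n)$. Any continuous bound on the tail of $J$ that is uniform over these models therefore also bounds $\limsup_nP(J_n>c)$. Now apply Proposition A.3. $\square$

**Proof of Corollary 3.2.** Condition on $\|g\|^2=c+v$. The event $\{\|g\|^2-g_1^2\le c\}$ is then the union of two disjoint caps. So $G_k(c)-\bar F_{k-1}(c)$ is the integral over $v>0$ of $f_k(c+v)$ times the conditional probability of the overlap $\{g_1,g_2\ge\sqrt v\}$.

The ratio $(g_1^2+g_2^2)/\|g\|^2$ exceeds $x\in(0,1)$ with probability $(1-x)^{k/2-1}$, independently of the angle of $(g_1,g_2)$. The conditional probability is therefore

$$\frac1\pi\int_0^{\pi/4}\Big(1-\frac{v}{(c+v)\sin^2\phi}\Big)_+^{k/2-1}d\phi,$$

where the integrand is read as an indicator when $k=2$. Use $f_k(c+v)=f_k(c)(1+v/c)^{k/2-1}e^{-v/2}$ and substitute $v=cw\tan^2\phi$ to obtain (1).

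Bounding the exponential by one and using $cf_k(c)=kf_{k+2}(c)$, the second term in (1) is at most $(\frac2\pi-\frac12)f_{k+2}(c)$. Stirling's inequality gives $f_{k+2}\le(4\pi k)^{-1/2}$, and $(\frac2\pi-\frac12)/\sqrt{4\pi}<0.039$. $\square$

**Proof of Proposition 3.3.** The upper bound follows from the second part of Proposition A.3, as in the proof of Proposition 3.1. It is attained under strong identification, where $J_n\to_d\chi^2_1$. $\square$

**Proof of Proposition 3.4.** We first realize the models of Proposition A.5 with iid data. Suppose row $l$ of $\xi$ is $N(\mu_l,\Omega_l)$. Let $Z_i$ be uniform on the $k$ coordinate vectors. Given that $Z_i$ is the $l$th of these, let $W_i\sim N(k\mu_l/\sqrt n,\ k\Omega_l)$.

This sequence is grouped and satisfies Assumption 2.1, and $(\xi_n,\hat\Sigma_n)\to_d(\xi,\Sigma)$. Since $J$ is continuous in these arguments, $\mathrm{Size}_{k,p}(c)\ge P(J>c)$. For $p=1$ we have $\Lambda=\max\{g_1,g_2,0\}^2$, so Propositions A.5 and 3.1 give the first display.

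Next, let $Q\ge0$ have a fixed law with a finite second moment, and be independent of $\chi^2_m$. As $m\to\infty$, $\sup|f_m'|=O(1/m)$ and $f_m(q_m)$ is of exact order $m^{-1/2}$. A Taylor expansion gives, uniformly over bounded $z$,

$$P(\chi^2_m+Q>q_m+z)=\alpha+f_m(q_m)\,(E[Q]-z)+O(1/m). \tag{5}$$

Taking $Q\sim\chi^2_r$ shows that $q_{m+r}-q_m\to r$. Now take $m=k-p-1$ and $Q=\sum_{j\le p+1}g_j^2-\Lambda$. The $1-\alpha$ quantile of $\|g\|^2-\Lambda$ is then $q_k-E[\Lambda]+o(1)$. By (5), neither the shift $\epsilon_k$ nor the error $k^{-2}$ affects this expansion. Hence, for every fixed $p$,

$$c_{k,p}\ge q_k-E[\Lambda]-o(1), \tag{6}$$

with equality for $p=1$ by Proposition 3.1.

Finally, $E\max\{g_1^2,g_2^2\}=1+2/\pi$. Splitting by the signs of $g_1$ and $g_2$ gives, for $p=1$,

$$E[\Lambda]=\tfrac12+\tfrac14\big(1+\tfrac2\pi\big)=\tfrac34+\tfrac1{2\pi}.$$

Since $q_k-q_{k-1}\to1$, the limit follows. $\square$

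**Proof of Proposition 4.1.** The first display is Proposition A.4. The second follows from Proposition A.5 and (6), because $E[\Lambda]\le(p+1)/2$. $\square$

**Proof of Corollary 4.2.** In the limit problem, $\sqrt J$ is a 1-Lipschitz function of a standard normal vector. By Proposition A.4 its mean is at most $\sqrt{k-(p-2)/3}$. By Gaussian concentration, it exceeds this value by more than $x$ with probability at most $e^{-x^2/2}$. The bound transfers to $J_n$ as in the proof of Proposition 3.1. $\square$

## References

Andrews, D. W. K. (2017). Identification-robust subvector inference. Cowles Foundation discussion paper.

Andrews, I., J. Chen and O. Tecchio (2025). The purpose of an estimator is what it does: Misspecification, estimands, and over-identification. arXiv preprint.

Andrews, I. and A. Mikusheva (2016). A geometric approach to nonlinear econometric models. *Econometrica* 84.

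Chen, Q. and Z. Fang (2019). Improved inference on the rank of a matrix. *Quantitative Economics* 10.

Dovonon, P. and E. Renault (2013). Testing for common conditionally heteroskedastic factors. *Econometrica* 81.

Dufour, J.-M. and M. Taamouti (2005). Projection-based statistical inference in linear structural models with possibly weak instruments. *Econometrica* 73.

Gordon, Y. (1988). On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$. *Geometric Aspects of Functional Analysis*, Lecture Notes in Mathematics 1317.

Guggenberger, P., F. Kleibergen and S. Mavroeidis (2019). A more powerful subvector Anderson Rubin test in linear instrumental variables regression. *Quantitative Economics* 10.

Guggenberger, P., F. Kleibergen and S. Mavroeidis (2024). A powerful subvector Anderson–Rubin test in linear instrumental variables regression with conditional heteroskedasticity. *Econometric Theory* 40.

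Guggenberger, P., F. Kleibergen, S. Mavroeidis and L. Chen (2012). On the asymptotic sizes of subset Anderson–Rubin and Lagrange multiplier tests in linear instrumental variables regression. *Econometrica* 80.

Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. *Econometrica* 50.

Hansen, L. P., J. Heaton and A. Yaron (1996). Finite-sample properties of some alternative GMM estimators. *Journal of Business & Economic Statistics* 14.

Hoekstra, J. and F. Windmeijer (2026). Best feasible conditional critical values for a more powerful subvector Anderson–Rubin test. arXiv:2601.17843.

Kleibergen, F. (2005). Testing parameters in GMM without assuming that they are identified. *Econometrica* 73.

Lane, S. and F. Windmeijer (2025). Overidentification testing with weak instruments and heteroskedasticity. arXiv:2509.21096.

Lee, J. (2015). Asymptotic sizes of subset Anderson–Rubin tests with weakly identified parameters and general covariance structure. Manuscript, MIT. Cited as described in the later literature.

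Moré, J. J. and D. C. Sorensen (1983). Computing a trust region step. *SIAM Journal on Scientific and Statistical Computing* 4.

Moreira, M. J. (2003). A conditional likelihood ratio test for structural models. *Econometrica* 71.

Moreira, M. J., W. K. Newey and M. Sharifvaghefi (2026). An algebraic approach to continuously updating GMM: Estimation and inference. arXiv:2609.36445.

Stock, J. H. and J. H. Wright (2000). GMM with weak identification. *Econometrica* 68.
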